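# Non-perturbative renormalization group with full momentum dependence: a closure exact at next-to-leading order in the 4−ε, 2+ε and 1/N expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed set of flow equations for the effective potential and the two-point function of the $O(N)$ model, at arbitrary field and momentum. Its unknowns are those of the Blaizot–Méndez-Galain–Wschebor (BMW) scheme at order $s=2$. For any smooth cut-off function, it gives $\eta$ and $\nu$ exactly through order $\epsilon^2$ in $d=4-\epsilon$, through order $\epsilon^2$ in $d=2+\epsilon$, and through order $1/N$. The structure factor is exact at order $1/N$ and at second order in $4-d$. A separate closure for the Ising class reaches third order in $4-d$. We also show that the BMW equations fail at zeroth order of the low-temperature expansion. The results are analytical, and no numerical solution is presented.

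## I. Introduction

The non-perturbative renormalization group (NPRG) [1,2] becomes a method of calculation once its hierarchy of flow equations is closed. The most widely used closure is the derivative expansion (DE), which has reached order $\partial^6$ for the Ising model [3] and order $\partial^4$ for $O(N)$ models [4]. One reason for its success is that it is exact at leading order in three limits: $d\to4$, $d\to2$ and $N\to\infty$ [2,4]. It is however restricted to small momenta.

The BMW scheme [5] removes this restriction. Benitez *et al.* [6] solved it at order $s=2$ and obtained accurate exponents and scaling functions. Their two-point function is exact at one loop and at $N=\infty$, but not beyond. In $d=3$ they find $\eta=0.23/N$ instead of $0.270/N$, and an error of 8% on the two-loop ultraviolet logarithm after optimizing the cut-off. They also proposed an extension that is two-loop exact at zero field, which proved numerically unstable.

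Several other approaches are related to ours:

- The LPA″ [8] keeps the momentum dependence of the derivative terms but drops their field dependence.
- Papenbrock and Wetterich [9] obtained the two-loop $\beta$ function in $d=4$ by evaluating the momentum dependence of vertices from one-loop graphs with running couplings. We use this idea.
- Flows based on dimensional regularization reproduce the order $(4-d)^2$ [10–12]. They are derivative expansions, and their $O(N)$ version gives $\eta\simeq0.314/N$ [11].
- Closures by a bubble chain [13] are correct at order $1/N$, but contain only the large-$N$ part of the two-loop terms.

To our knowledge, no closed NPRG approximation is exact at next-to-leading order in all three limits, even at zero momentum. We give one that also keeps the full momentum and field dependence. The expansions themselves are classical. The new result is that a single autonomous system for the BMW unknowns contains them all.

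Section II fixes the notation, Sec. III defines the scheme, and Sec. IV discusses its scaling form. Sections V and VI establish its accuracy, and Sec. VII compares it with the BMW equations. The appendices contain the low-temperature diagrammatics and an independent two-loop check.

## II. The NPRG framework

We consider the action

$$
S=\int_x\Big[\tfrac12(\nabla\varphi)^2+\tfrac r2\varphi^2+\tfrac\lambda8(\varphi^2)^2\Big],\qquad \lambda=u/3 .
$$

The cut-off function $R_k(q)$ is smooth and rapidly decreasing, and $t=\ln k$. In a uniform field $\phi$, with $\rho=\phi^2/2$, we write $\Gamma^{(2)}_{ab}=\Gamma_A\delta_{ab}+\phi_a\phi_b\Gamma_B$ and

$$
\Gamma_A=p^2+V'+\Delta_A,\qquad \Gamma_B=V''+\Delta_B,\qquad \Gamma_L=\Gamma_A+2\rho\Gamma_B .
$$

Primes denote $\partial_\rho$, and $\Delta_{A,B}$ vanish at $p=0$. The transverse and longitudinal propagators are $G=(\Gamma_A+R_k)^{-1}$ and $G_L=(\Gamma_L+R_k)^{-1}$. The potential obeys the exact equation

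$$
\partial_tV=\tfrac12\int_q\partial_tR_k\,\big[(N-1)G+G_L\big].\tag{1}
$$

We use the notation

$$
K_T=G^2\partial_tR_k,\qquad K_L=G_L^2\partial_tR_k,\qquad I_\alpha=\int_qK_\alpha ,
$$

$$
(f*g)(p)=\int_qf(q)g(p+q),\qquad B=G*G,\qquad \hat B(p)=B(p)-B(0).
$$

The symbol $[f]_0^p$ means $f(p)-f(0)$, the subtraction being made under the integral signs. A central role is played by the screened interaction

$$
D=\Gamma_B-2\rho\Gamma_B^2G_L=\frac{\Gamma_BG_L}{G}=\frac1{\Gamma_B^{-1}+2\rho G}.\tag{2}
$$

It is small in each of the three limits: at weak coupling, at large $N$, and at large $\rho$.

The flow of $\Gamma_A$ is conveniently expressed through connected amputated four-point functions, signed like $\Gamma^{(4)}$. For transverse fields $a,b,c,e$ with incoming momenta $p,q,-p',-q'$, this function is $\delta_{ab}\delta_{ce}F(p,q;p',q')$ plus two crossed terms. For two transverse legs $\pm p$ and two longitudinal legs $\pm q$, we call it $F_L(p,q)$.

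The exact flow involves these functions with the zero-momentum longitudinal exchange removed:

$$
\partial_t\Gamma_A(p)=-\int_qK_T\Big[\tfrac{N-1}2A_d+A_x\Big]-\tfrac12\int_qK_LA_L,\tag{3}
$$

$$
\begin{aligned}
A_x&=F(p,q;p,q),\\
A_d&=F(p,-p;q,-q)+2\rho G_L(0)\,\Gamma_A'(p)\Gamma_A'(q),\\
A_L&=F_L(p,q)+2\rho G_L(0)\,\Gamma_A'(p)\Gamma_L'(q).
\end{aligned}\tag{4}
$$

A zero-momentum leg is a derivative with respect to the uniform field [5]. At $q=0$ one therefore has, exactly,

$$
A_x=D(p),\qquad A_d=\Gamma_A'(p),\qquad A_L=\big(\Gamma_A'+2\rho\Gamma_A''-4\rho\Gamma_A'^2G\big)(p).\tag{5}
$$

## III. The approximation scheme

### A. Soft part and remainder

Define $\kappa_\alpha(q)=K_\alpha(q)-I_\alpha(2\pi)^d\delta(q)$, so that

$$
\int_q\kappa_\alpha(q) f(q)=\int_qK_\alpha(q)\,[f(q)-f(0)].
$$

Equation (3) splits into a remainder, which contains $\kappa_\alpha$, and a soft part. By Eq. (5) the soft part is known to all orders:

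$$
\mathcal S(p)=-\tfrac12I_T\big[(N-1)\Gamma_A'+2D\big]-\tfrac12I_L\big[\Gamma_A'+2\rho\Gamma_A''-4\rho\Gamma_A'^2G\big].\tag{6}
$$

Only the remainder is approximated. We expand it in powers of $D$, treating each amplitude as a whole so that the cancellations between $\Gamma^{(4)}$ and $\Gamma^{(3)}G_L\Gamma^{(3)}$ are preserved.

### B. The $O(N)$ closure

With $P=p+q$, let

$$
v(p,q)=-\int_lD(l)\big[G(l+p)G(l-q)-G(l)G(l+P)\big],\tag{7}
$$

$$
b_{p,q}(l)=G(l+p)+G(l+q)-G(l)-G(l+P).\tag{8}
$$

Both vanish if $p$ or $q$ does. We also define

$$
X(p,q)=D(P)\Big[1+2v(p,q)-\rho G(P)\int_lD(l)D(l+P)\,b_{p,q}(l)^2\Big],\tag{9}
$$

$$
Y(p,q)=G(P)\big[1+2v(p,-P)\big]-\int_lD(l)\,G(l+p)^2G(l+P).\tag{10}
$$

The new flow equation is

$$
\partial_t\Delta_A(p)=\big[\mathcal S+\mathcal C\big]_0^p,\tag{11}
$$

$$
\begin{aligned}
\mathcal C(p)={}&-\int_q\kappa_T(q)X(p,q)+2\rho\int_q\kappa_L(q)\Gamma_B(q)^2\,Y(p,q)\\
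&+\int_lG(l+p)\,D(l)^2\big[(N-1)\,\kappa_T*G+\kappa_L*G_L\big](l)\\
&-\rho G_L(0)\,\Delta_A'(p)\int_q\big[(N-1)\kappa_T\Gamma_A'+\kappa_L\Gamma_L'\big].
\end{aligned}\tag{12}
$$

The last line is the exact contribution of the last terms of $A_d$ and $A_L$ in Eq. (4).

For $V$ we keep Eq. (1), and for $\Delta_B$ the BMW equation [6,7]:

$$
\begin{aligned}
\partial_t\Delta_B=\Big[&(N-1)\Gamma_B^2\,(K_T*G)+\Gamma_L'^2\,(K_L*G_L)-\Gamma_A'^2\,(K_L*G)-\Gamma_B^2\,(K_T*G_L)\\
&-\tfrac{N-1}2I_T\Gamma_B'-\tfrac12I_L(5\Gamma_B'+2\rho\Gamma_B'')+\frac{I_T-I_L}{2\rho}\Gamma_B\Big]_0^p .
\end{aligned}\tag{13}
$$

Equations (1), (11) and (13) are closed and regular at $\rho=0$.

### C. The Ising closure

For $N=1$ the system above would carry an unphysical transverse mode. It is better to work with the single function $\Gamma^{(2)}=p^2+\partial_\phi^2V+\Delta$. In this subsection and in Sec. V D, $G$ denotes the corresponding propagator, and $K$, $I$, $\kappa$, $B$ are built from it.

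Let $u_k(\rho)=\partial_\rho\partial_\phi^2V$ and $\Theta(p,q)=\int_lG(l)G(l+p)G(l-q)$. We take

$$
\begin{aligned}
\partial_t\Delta=\Big[&2\rho(u_k+\Delta')^2(K*G)-\tfrac12I\,\partial_\phi^2\Delta\\
&+4\rho u_k\int_qK(q)G(P)\,\gamma_3-\tfrac12\int_q\kappa(q)\,\gamma_4\Big]_0^p .
\end{aligned}\tag{14}
$$

The first line is the BMW equation, and

$$
\gamma_3=-\tfrac12u_k^2\big[\hat B(q)+\hat B(P)-\hat B(p)\big]+2\rho u_k^3\big[\Theta(p,q)-\Theta(p,0)\big],\tag{15}
$$

$$
\begin{aligned}
\gamma_4={}&-u_k^2\hat B(P)+8\rho u_k^3\Theta(p,q)-4\rho^2u_k^4\int_lG(l)G(l+p)G(l+q)\big[2G(l)+G(l+P)\big]\\
&+\tfrac12u_k^3\hat B(P)^2+2u_k^3\int_lG(l)G(l+P)\hat B(l+p).
\end{aligned}\tag{16}
$$

In the last term, the integration against $\kappa(q)$ is performed before that over $l$.

## IV. Implementation at criticality

The equations contain neither bare parameters nor an ultraviolet cut-off. Every term transforms like the left-hand side under rescalings of the field and of momenta. Introduce the usual variables

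$$
\tilde p=p/k,\quad \tilde\rho=Z_kk^{2-d}\rho,\quad \tilde V=k^{-d}V,\quad\tilde\Gamma_A=\frac{\Gamma_A}{Z_kk^2},\quad \tilde\Gamma_B=\frac{\Gamma_B}{Z_k^2k^{4-d}},
$$

with $\eta_k=-\partial_t\ln Z_k$. The system is then autonomous.

This requires the new integrals over $l$ to converge. At every order of the three expansions, and up to logarithms, $G$ and $G_L$ are $O(l^{-2})$ and each momentum derivative gains one power. Likewise $D=O(l^{4-d})$: it behaves as a constant near $d=4$, as $l^2$ near $d=2$, and at most as the inverse bubble at large $N$.

It follows that $b_{p,q}$ and $\kappa_\alpha*G$ are $O(l^{-4})$. The integrands of Eqs. (7), (9), (10) and of the subtracted second line of Eq. (12) decay respectively as

$$
l^{-d-1},\qquad l^{-2d},\qquad l^{-d-2},\qquad l^{1-2d}.
$$

All converge by a power for $2\le d\le4$. The integrals in Eq. (14) converge by a power near $d=4$. Hence no pole in $4-d$ or $d-2$ can promote a higher-order term of the closure to a lower order.

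Finally, the added terms contain no second field derivative of $\Delta_A$, $\Delta_B$ or $\Delta$. Such derivatives enter exactly as in the BMW scheme.

## V. Results at criticality

We call a function *exact to a given order* if the solution of the closure, started from the exact functions at some scale, agrees with the exact one to that order for all $k$ and $p$. These are statements about asymptotic series.

### A. Weak coupling

In the loop expansion, $\lambda=O(\hbar)$ and $\rho=O(1/\hbar)$. At first order $D=\lambda-2\rho\lambda^2G_L$, and Eq. (11) reduces to

$$
\partial_t\Delta_A=2\rho\lambda^2\big[K_T*G_L+K_L*G\big]_0^p .
$$

This is the exact one-loop flow. Equation (13) is also one-loop exact [5]. By Eq. (1), $V$ is then two-loop exact at all fields.

At $\rho=0$, where $K_T=K_L\equiv K$, the one-loop solutions are

$$
\Delta_A'=-2\lambda^2\hat B,\qquad \Delta_B=-\tfrac{N+6}2\lambda^2\hat B .
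$$

There $D=\Gamma_B$. Moreover $v=O(\lambda^2)$, because for constant $D$ both terms of Eq. (7) give $B(P)$. At order $\lambda^2$, Eq. (11) becomes

$$
\partial_t\Delta_A=\Big[-\tfrac N2I\Delta_A'-K*\Delta_B+N\lambda^2\,\kappa*B\Big]_0^p=\tfrac{3(N+2)}2\lambda^2\big[K*B\big]_0^p .\tag{17}
$$

Since $\partial_tG=-K$ at this order, this is the $t$-derivative of the sunset graph $-\tfrac{N+2}2\lambda^2[G*G*G]_0^p$.

**The potential at all fields and the two-point function at zero field are thus two-loop exact.**

### B. Large $N$

Now $\lambda=O(1/N)$ and $\rho=O(N)$. The standard $1/N$ expansion [14], with $R_k$ included in the propagator, gives

$$
\Gamma_B^{-1}=\lambda^{-1}+\tfrac N2B+O(1),\qquad \Delta_A=[D*G]_0^p+O(N^{-2}).\tag{18}
$$

We verify that these expressions solve the closure. Let $\mathcal L=\partial_t+\frac N2I_T\partial_\rho$. At leading order, Eq. (1) gives $\mathcal LV'=0$, hence $\mathcal LG=-K_T$. Equation (13) reduces to $\mathcal L\Gamma_B=N\Gamma_B^2(K_T*G)$, which the first expression in Eq. (18) satisfies.

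From Eq. (2),

$$
\mathcal LD^{-1}=-N\,K_T*G+NI_TG-2\rho K_T=-N\,\kappa_T*G-2\rho K_T .
$$

Using $D^2K_T=\Gamma_B^2K_L$, we find

$$
\mathcal L(D*G)=-K_T*D+2\rho\,(K_L\Gamma_B^2)*G+N\big(D^2\,(\kappa_T*G)\big)*G .\tag{19}
$$

After subtraction at $p=0$, this is Eq. (11) at order $1/N$. Indeed, $X=D(P)$, $Y=G(P)$ and $\Gamma_A'=V''=\Gamma_B(0)$, up to relative corrections of order $1/N$. The term $I_L(\Delta_A'+2\rho\Delta_A'')$, the term containing $\kappa_L*G_L$, and the last line of Eq. (12) are all $O(N^{-2})$.

The first correction to Eq. (1) involves only $\Delta_A$ at order $1/N$ and $\Gamma_B$ at leading order.

**Hence $V$ and $\Gamma_A$ are exact through relative order $1/N$, at all fields and momenta.**

### C. Low temperature

For $N\ge2$ we take the limit of the nonlinear sigma model: $\lambda\to\infty$ with $\varphi^2=1/T$. We expand in $T$ at fixed $\rho-1/(2T)$. Then $G$, $V'$ and $\Gamma_B$ are $O(1)$, while $D$, $G_L$ and $\Delta_A$ are $O(T)$. At leading order, $\Gamma_B^{-1}=(N-1)B/2$.

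Appendix A shows that, with $P=p+q=p'+q'$,

$$
F(p,q;p',q')=D(P)\big[1+v(p,q)+v(p',q')\big]-\tfrac12\int_lD(l)D(l+P)\,b_{p,q}\,b_{p',q'}+O(T^3),\tag{20}
$$

$$
F_L(p,q)=-2\rho\Gamma_B(q)^2\big[Y(p,q)+Y(p,-q)\big]+f(q)+O(T),\tag{21}
$$

where $f$ does not depend on $p$. We insert these in the remainder of Eq. (3).

(i) Since $2\rho DG=1+O(T)$, Eq. (20) gives $A_x=X+O(T^3)$. The factor $2\rho DG$ multiplying the $b^2$ term in Eq. (9) serves to remove this term at $\rho=0$.

(ii) In $F(p,-p;q,-q)$, only the last term of Eq. (20) depends on both $p$ and $q$. It produces the term containing $(N-1)\kappa_T*G$ in Eq. (12). The accompanying term with $\kappa_L*G_L$ is $O(T^5)$.

(iii) Since $K_L=O(T^2)$, Eq. (21) produces the term containing $Y$, with an error $O(T^3)$.

The exact functions therefore satisfy Eq. (11) up to $O(T^3)$. This counting is in the bare temperature. After $T$ and the field are renormalized, the exact flow is finite at $d=2$ [15], and so is the closure by Sec. IV. Their difference is thus of third order in the renormalized temperature as well.

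It remains to show that the error of Eq. (13) does not feed back. In that equation, every term containing $G_L$ is $O(T)$, and so is $(I_T-I_L)/2\rho$. What remains is the large-$N$ equation with $N$ replaced by $N-1$. Hence $\Gamma_B$ is exact at order $T^0$.

No more is needed. By Eq. (2), $D$ through order $T^2$ involves $\Gamma_B$ only at order $T^0$. The other terms of order $T$ in Eq. (11) that depend on $\Gamma_B$ combine into

$$
2\rho\,(D^2K_T)*G+2\rho I_L\big(\Gamma_A'^2-V''^2\big)G .
$$

The first depends on $\Gamma_B$ only through $D$, and the second is $O(T^2)$.

The corrections can now be solved for in succession: $\Delta_A$ at order $T$, then $V$ at order $T$, then $\Delta_A$ at order $T^2$. Each step is a linear first-order equation in $(t,\rho)$ whose source is already known to be exact.

**Thus $\Delta_A$ is exact through order $T^2$, and $V$ through order $T$.**

The terms containing $v$ and $b$, and the integral in Eq. (10), are needed only at order $T^2$. Without them the closure involves only convolutions, and the results of Secs. V A and V B still hold.

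### D. The Ising class

For $N=1$, the exact flow exceeds the BMW flow by

$$
\int_qK(q)G(P)\big[\Gamma^{(3)}(p,q,-P)^2-\Gamma^{(3)}(p,0,-p)^2\big]-\tfrac12\int_q\kappa(q)\,\Gamma^{(4)}(p,-p,q,-q).\tag{22}
$$

The one-loop vertices follow from $\frac12\mathrm{Tr}\ln(S^{(2)}+R_k)$:

- $\Gamma^{(3)}$ contains three bubbles of weight $-u^2\phi/2$ and one triangle of weight $u^3\phi^3$.
- $\Gamma^{(4)}$ contains three bubbles of weight $-u^2/2$, six triangles of weight $u^3\phi^2$ and three boxes of weight $-u^4\phi^4$.

In $\Gamma^{(4)}$, one bubble and two triangles are independent of $p$ or of $q$, and drop out of $\partial_t\Delta$. Using the symmetry $q\to-q$ and $u=u_k$ at lowest order, the other graphs give Eq. (15) and the first line of Eq. (16). The second line of Eq. (16) is of higher order. Equation (14) is therefore two-loop exact at all fields.

At $\rho=0$, only the second term of Eq. (22) survives. Through two loops, with full propagators [16],

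$$
\Gamma^{(4)}=u-\tfrac{u^2}2\sum_3B(P)+\tfrac{u^3}4\sum_3B(P)^2+\tfrac{u^3}2\sum_6\int_lG(l)G(l+P)B(l+p).
$$

Here $P$ runs over the three channel momenta, $p$ is one of the two external momenta adding up to $P$, and the last graph occurs twice in each channel.

We subtract the value at zero momenta, which is $u_k(0)$, and use $u=u_k+\frac32u_k^2B(0)+\dots$. In each channel, the coefficient of $u_k^3B(0)\hat B(P)$ is $-\frac32+\frac12+1=0$. The net effect is to replace $u$ by $u_k$ and $B$ by $\hat B$, up to a constant. The channels $p\pm q$ then give Eq. (16) at $\rho=0$, and the third channel drops out.

The term $I\partial_\phi^2\Delta$ is correct at three loops, because $\Delta$ is two-loop exact at all fields.

**The potential at all fields and the two-point function at zero field are thus three-loop exact.**

### E. Critical exponents

Near $d=4$, we define the running coupling, the mass and $Z_k$ at $\rho=0$. By Sec. V A they have their exact two-loop expansions for all $k$. So do their $\beta$ functions and $\eta_k$. The exponents therefore take their known values [16]:

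$$
\eta=\frac{(N+2)\epsilon^2}{2(N+8)^2},\qquad
\nu=\frac12+\frac{(N+2)\epsilon}{4(N+8)}+\frac{(N+2)(N^2+23N+60)\epsilon^2}{8(N+8)^3},
$$

up to $O(\epsilon^3)$. The same holds for the correction-to-scaling exponent $\omega$. The Ising closure gives all three exponents through order $\epsilon^3$, for instance $\eta=\epsilon^2/54+109\epsilon^3/11664$.

Near $d=2$, we define $Z_k=\partial_{p^2}\Gamma_A$ at $p=0$ and at the minimum $\rho_0$ of $V$, and set $T_k=k^{d-2}/(2Z_k\rho_0)$. By Sec. V C, $\partial_tT_k$ is exact through order $T_k^3$, and $\eta_k$ through order $T_k^2$. For $N>2$ and $d=2+\epsilon$, this gives [15]

$$
\eta=\frac{\epsilon}{N-2}-\frac{(N-1)\epsilon^2}{(N-2)^2}+O(\epsilon^3),\qquad \frac1\nu=\epsilon+\frac{\epsilon^2}{N-2}+O(\epsilon^3).
$$

At large $N$, Sec. V B implies that $\eta$, $\nu$ and $\omega$ are exact at order $1/N$ for $2<d<4$. Table I gives the comparison in $d=3$. None of these results depends on $R_k$.

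**Table I.** Coefficients of $1/N$ in $d=3$. FDR stands for functional dimensional regularization at order $\partial^2$. The last column coincides with the exact values [14].

| | BMW [6] | FDR [11] | This work |
|---|---|---|---|
| $N\eta$ | 0.23 | 0.314 | $8/(3\pi^2)\simeq0.270$ |
| $N(1-\nu)$ | 1.034 | 1.13 | $32/(3\pi^2)\simeq1.081$ |
| $N(1-\omega)$ | – | 2.93 | $64/(3\pi^2)\simeq2.16$ |

## VI. Scaling functions

The results of Sec. V hold at every momentum, and so extend beyond the exponents.

(i) The high-temperature structure factor is $\Gamma_A(0)/\Gamma_A(p)$ at $\rho=0$ and $k=0$. It is exact as a function of $p\xi$, where $\xi$ is the correlation length, through orders $(4-d)^2$ and $1/N$. The same is true of the equation of state. With the Ising closure, both are exact through order $(4-d)^3$.

(ii) At criticality in $d=3$ and for $p\gg u$, Eq. (17) gives

$$
\Delta_A\simeq\frac{(N+2)u^2}{288\pi^2}\ln\frac pu .
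$$

This is the exact coefficient, so the 8% error of Ref. [6] is removed.

(iii) The coefficient $c$ of the shift of the Bose–Einstein condensation temperature probes the crossover region. Its large-$N$ limit is fixed by $\Delta_A$ at order $1/N$. The closure therefore gives its exact value $8\pi/[3\zeta(3/2)^{4/3}]\simeq2.33$ [17].

## VII. Relation with the BMW scheme

### A. Goldstone regime

In $A_x$, the BMW scheme has $\Gamma_B(p)-2\rho\Gamma_B(p)^2G_L(p+q)$ where we have $D(p+q)$. At low temperature both of its terms are $O(1)$, and they no longer cancel when $q\ne0$.

Evaluated on the exact functions, the BMW flow of $\Delta_A$ tends as $T\to0$ to $[h]_0^p$, where

$$
h=\Gamma_B^2\,(K_T*\Gamma_B^{-1})-I_T\Gamma_B=\tfrac{N-1}2\,\Gamma_B^2\,(\kappa_T*B).
$$

The Cauchy–Schwarz inequality gives $B(q)<B(0)$ for $q\neq0$. Hence $h(0)<0$ whenever $\partial_tR_k\ge0$. At large momentum, $h=O\big(1/(p^2B)\big)\to0$.

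Thus $[h]_0^p$ does not vanish identically, whereas the exact flow is $O(T)$. At $s=2$, the BMW scheme fails already at zeroth order of the low-temperature expansion.

### B. The two-loop extension

In the extension proposed in Appendix B of Ref. [6], the term $I\partial_\phi^2\Delta$ is replaced by $K*\partial_\phi^2\Delta$. In position space, at $x\neq0$, the highest-derivative part of the equation reads

$$
\partial_t\Delta(x)=-\tfrac12K(x)\,\partial_\phi^2\Delta(x).
$$

As $t$ decreases, this is a backward heat equation wherever $K(x)<0$.

Such points exist whenever $dK/dq^2\ge0$ at $q=0$, since then $\int_xx^2K(x)\le0$. Take $R_k=\alpha q^2/(e^y-1)$ with $y=q^2/k^2$, and a free propagator of mass $m$. Then

$$
\partial_tR_k=2\alpha k^2\big[1+O(y^2)\big],\qquad G^{-1}=m^2+k^2\big[\alpha+(1-\alpha/2)y+O(y^2)\big].
$$

The condition holds for $\alpha\ge2$, which includes the values 2 and 2.25 used in Ref. [6]. This frozen-coefficient argument suggests an origin for the instability reported there. The mechanism is absent from Eqs. (11) and (14), although this does not prove that they are stable.

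## VIII. Conclusions

We have closed the NPRG hierarchy on the potential and the two-point function by keeping the soft part of the flow exactly and expanding the remainder in the screened interaction. The resulting system is exact at next-to-leading order in the three classical expansions of the $O(N)$ model, for any smooth cut-off function. For the Ising class, the zero-field two-point function is three-loop exact. The loop counting of Ref. [6] guarantees this only at $s=6$.

We have not solved the equations at finite $N$ in $d=3$, nor proved that their fixed point exists outside the three expansions. We therefore make no claim of better three-dimensional exponents at small $N$ than those of Refs. [3,4]. Deciding this requires a numerical solution, for which the convolution-only version of Sec. V C is the natural starting point.

## Appendix A: Low-temperature amplitudes

### 1. Power counting

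We use the auxiliary-field representation [14,18]. Write $\varphi=(\phi+\ell,\pi)$ and introduce an imaginary field $\sigma$. The interactions are

$$
\phi\sigma\ell+\tfrac12\sigma(\pi^2+\ell^2)-\sigma^2/(2\lambda).
$$

The mean value of $\sigma$ is absorbed in the mass, and tadpoles vanish. Closed $\pi$ loops with two legs are included in the quadratic form. The other closed loops give vertices $\sigma^m$, with $m\ge3$, of order $T^0$.

Inverting the quadratic form gives, at leading order,

$$
\langle\pi\pi\rangle=G,\qquad\langle\sigma\sigma\rangle=-D,\qquad\langle\sigma\ell\rangle\equiv M=\phi DG,\qquad\langle\ell\ell\rangle=G_L,
$$

with $\Gamma_B^{-1}=\lambda^{-1}+(N-1)B/2$. Here $D$ and $G_L$ are $O(T)$, while $M=\phi^{-1}[1+O(T)]$ is of order $T^{1/2}$ and is independent of momentum at leading order.

We use skeleton graphs with exact propagators, in dimensional regularization. Consider a graph with $n$ vertices on the open $\pi$ lines, $n_1$ vertices $\sigma\ell^2$, vertices $\sigma^{m_i}$, and $n_2$ lines $\langle\ell\ell\rangle$. Each $\sigma$ end of a line costs $T^{1/2}$, so the graph is of order $T^j$ with

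$$
j=\tfrac12\Big(n+n_1+\sum_im_i\Big)+n_2 .
$$

The expression in parentheses is even. We list all graphs with $j\le2$.

### 2. Four transverse legs

There are two open lines, which exchange the momentum $P$. Put

$$
a_{p,q}(l)=G(l+p)+G(l+q),\qquad \Lambda_{p,q}=-\int_lD(l)G(l+p)G(l-q).
$$

For $n=2$, the lines exchange the exact $\sigma$ propagator, which depends on $P$ only.

For $n=4$, there are two $D$ lines and no other vertex. They form a vertex correction on either line, or one of two boxes. The sum is

$$
D(P)(\Lambda_{p,q}+\Lambda_{p',q'})-\tfrac12\int_lD(l)D(l+P)\,a_{p,q}\,a_{p',q'} .
$$

For $n=3$, one $\sigma\ell^2$ vertex is attached by one $D$ line and two $M$ lines. This gives $\tau_{p,q}+\tau_{p',q'}$, where

$$
\tau_{p,q}=\tfrac12\int_la_{p,q}\Big\{D(P)M(l)M(l+P)+M(P)\big[D(l)M(l+P)+M(l)D(l+P)\big]\Big\}.
$$

With $M=1/\phi$ and $\phi^2DG=1$, this becomes

$$
\tau_{p,q}=\frac{D(P)}{\phi^2}\int_lG+\tfrac12\int_lD(l)D(l+P)\,a_{p,q}\,a_{P,0}+O(T^3).
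$$

We add the three classes and complete the square, using $b_{p,q}=a_{p,q}-a_{P,0}$ and $v(p,q)=\Lambda_{p,q}-\Lambda_{P,0}$. This gives Eq. (20) up to a function of $P$ alone. That function is fixed by the exact relation $F(P,0;P,0)=D(P)$ of Eq. (5).

### 3. Two transverse and two longitudinal legs

We keep the external $\ell$ propagators, so that the graphs represent $G_L(q)^2F_L$. Graphs with $n=1$ do not depend on $p$. In the others we omit the factor $-M(q)^2$ and the addition of the term with $q\to-q$.

For $n=2$, the only graph is the tree $G(P)$. Two additional $\sigma\ell^2$ vertices would force $n_2\ge1$, hence $j\ge3$.

For $n=4$, one $D$ line spans one or both of the external insertions. This gives

$$
2G(P)\Lambda_{p,-P}-\int_lD(l)G(l+p)^2G(l+P).
$$

For $n=3$, one has $n_1=1$ and $n_2=0$, so all lines other than the $\pi$ line are of type $M$. One external leg reaches the $\pi$ line through the $\sigma\ell^2$ vertex, which has two attachments to that line. The other external leg is attached directly.

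- If it lies between the two attachments, the graph equals $B(q)/\phi^2$, which does not depend on $p$.
- Otherwise, the graph equals $G(P)\int_lG/\phi^2$, which multiplies the tree vertex by a constant.

The $p$-independent normalization of that vertex is fixed by the exact identity $\Gamma^{(3)}_{\pi\pi\ell}(0,-q,q)=\phi\Gamma_B(q)$. Hence

$$
\Gamma^{(3)}_{\pi\pi\ell}(p,-P,q)=\phi\Gamma_B(q)\big[1+v(p,-P)+O(T^2)\big].
$$

Dividing by $G_L(q)^2=O(T^2)$ gives Eq. (21).

## Appendix B: The two-loop $\beta$ function in $d=2$

As an independent test of Eqs. (20) and (21), we evaluate them with a momentum-independent regulator.

At first order, $\Delta_A\propto p^2$, so that $G^{-1}=Z(p^2+m^2)$. Let $\delta=d/d\ln m$ and $L=\int_q(q^2+m^2)^{-1}$, with $\delta L=-1/2\pi$. In this appendix, $T=1/(Z\phi^2)$ is the running temperature. One has $Z=1+TL$ and $G_L=(N-1)TB/2$ at this order. The constraint $\phi^2+\int_q[(N-1)G+G_L]=\text{const}$ then gives

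$$
\delta\ln\phi^2=\frac{(N-1)T}{2\pi}+O(T^3).\tag{B1}
$$

Because of the constraint, a constant regulator only shifts $V'$ by $-R_k$. Thus $\partial_t\Delta_A=0$. We normalize $\partial_tR_k=1$, so that $\partial_tV'=-1$. The last terms of $A_d$ and $A_L$ in Eq. (4) then contribute $-2\rho G_L(0)\Delta_A'$ to the flow.

The contribution of $F$ and $F_L$ must therefore equal $2\rho G_L(0)\Delta_A'=\phi\,\partial_J\Delta_A$, where $J=\phi Zm^2$ is the source. In units $Z=m=1$, its $p^2$ coefficient $w$ satisfies

$$
\delta\ln Z=w\,\big(2+\delta\ln Z+\tfrac12\delta\ln\phi^2\big).\tag{B2}
$$

We now compute $w$ from Eqs. (20) and (21). Put $y=q^2$ and

$$
\chi(y)=4\pi B=\int_0^1\frac{dx}{1+x(1-x)y}.
$$

Then $y\chi=2\ln y+o(1)$ at large $y$, and

$$
D=TG^{-1}-\tfrac{N-1}2T^2G^{-2}B,\qquad v(p,q)=T\,p\cdot q\,B(P),\qquad G^2*G=\frac{\partial_y(y\chi)}{8\pi}.
$$

The first-order term of $w$ is $-T/4\pi$. The second-order terms are listed below, in units of $T^2/(4\pi)^2$. All integrals run over $y>0$.

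| Origin | Contribution |
|---|---|
| $D(P)$ in $X$ | $(N-1)\int\chi\,(2y-1)/(1+y)^2$ |
| $G(P)$ in $Y$ | $-(N-1)\int\chi\,(y-1)/(1+y)^2$ |
| $F(p,-p;q,-q)$ | $(N-1)\big\{\tfrac12+\int\frac{y-1}{1+y}\big[\tfrac12\partial_y(y\chi)-\frac1{1+y}\big]\big\}$ |
| $v$ in $X$ | $2\int\chi\,(1-y)/(1+y)^2$ |
| $b^2$ in $X$ | $\int[y-2+(2+y)\chi]/(1+y)^2$ |
| $v$ in $Y$ | $-2\int\chi/(1+y)^2$ |
| integral in $Y$ | $-\tfrac12\int\partial_y(y\chi)$ |

After one integration by parts, the integrals containing $\chi$ cancel among the first three rows. These rows sum to $\frac52(N-1)$.

The logarithmic divergences of the fifth and seventh rows cancel. The last four rows sum to

$$
-3+\int\frac{(2-y)\chi}{(1+y)^2}.
$$

The vacuum sunset integral in $d=2$ is symmetric and homogeneous of degree $-1$ in its three squared masses. Hence $\int\chi/(1+y)=3\int\chi/(1+y)^2$, and the remaining integral vanishes. We obtain

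$$
w=-\frac T{4\pi}+\frac{(5N-11)T^2}{32\pi^2}.
$$

Equations (B1) and (B2) give $\delta\ln Z=-T/2\pi+(N-2)T^2/4\pi^2$, and finally

$$
\delta\Big(\frac1T\Big)=\frac{N-2}{2\pi}+\frac{(N-2)\,T}{(2\pi)^2}+O(T^2).
$$

These are the two universal coefficients found by Brézin and Zinn-Justin [15].

## References

[1] C. Wetterich, Phys. Lett. B **301**, 90 (1993).

[2] N. Dupuis, L. Canet, A. Eichhorn, W. Metzner, J. M. Pawlowski, M. Tissier and N. Wschebor, Phys. Rep. **910**, 1 (2021).

[3] I. Balog, H. Chaté, B. Delamotte, M. Marohnić and N. Wschebor, Phys. Rev. Lett. **123**, 240604 (2019).

[4] G. De Polsi, I. Balog, M. Tissier and N. Wschebor, Phys. Rev. E **101**, 042113 (2020).

[5] J.-P. Blaizot, R. Méndez-Galain and N. Wschebor, Phys. Lett. B **632**, 571 (2006).

[6] F. Benitez, J.-P. Blaizot, H. Chaté, B. Delamotte, R. Méndez-Galain and N. Wschebor, Phys. Rev. E **85**, 026707 (2012), arXiv:1110.2665.

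[7] F. Benitez, R. Méndez-Galain and N. Wschebor, Phys. Rev. B **77**, 024431 (2008).

[8] N. Hasselmann, Phys. Rev. E **86**, 041118 (2012); F. Rose and N. Dupuis, Phys. Rev. B **97**, 174514 (2018).

[9] T. Papenbrock and C. Wetterich, Z. Phys. C **65**, 519 (1995).

[10] A. Baldazzi, R. Percacci and L. Zambelli, arXiv:2009.03255.

[11] P. Beretta and A. Codello, arXiv:2604.26207.

[12] A. Codello, arXiv:2612.15600.

[13] J. Berges and G. Hoffmeister, Nucl. Phys. B **813**, 383 (2009).

[14] M. Moshe and J. Zinn-Justin, Phys. Rep. **385**, 69 (2003).

[15] E. Brézin and J. Zinn-Justin, Phys. Rev. B **14**, 3110 (1976); E. Brézin, J. Zinn-Justin and J. C. Le Guillou, Phys. Rev. D **14**, 2615 (1976).

[16] J. Zinn-Justin, *Quantum Field Theory and Critical Phenomena* (Clarendon Press, Oxford, 2002).

[17] G. Baym, J.-P. Blaizot and J. Zinn-Justin, Europhys. Lett. **49**, 150 (2000).

[18] C. M. Bender, F. Cooper and G. S. Guralnik, Ann. Phys. (N.Y.) **109**, 165 (1977).
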